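\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Isospectrality between Steklov and mixed Steklov problems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, Girouard, Gordon and Sher asked whether a mixed Steklov-Neumann problem can have the same spectrum as a pure Steklov problem. We show that it can. When the Neumann condition is placed on whole boundary circles of a surface, every topological type carries such a metric, except for the planar types with connected Steklov boundary. In particular, there is a convex plane domain that is Steklov isospectral to an orbisurface with a reflector.

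More generally, we determine which finite collections of pure and mixed types, with any number of boundary circles, carry metrics with a common spectrum.

The one obstruction beyond the eigenvalue asymptotics is the sign of the logarithm of a determinant, which we compute by doubling. It also shows that a disk is never isospectral to a non-orientable surface.
\end{abstract}

\maketitle

\section{Introduction}

The Steklov eigenvalues of a surface are the eigenvalues of its Dirichlet-to-Neumann operator. To all orders, their asymptotics depend only on the lengths of the boundary circles \cite{GPPS}. No asymptotic expansion can therefore detect a handle, a cross-cap, or an insulated hole. This paper asks whether the exact spectrum can.

Throughout, $\Om$ is a compact connected smooth surface, not necessarily orientable. Its boundary circles are divided into two groups, $\pa\Om=\pa_S\Om\sqcup\pa_N\Om$. We write $b\ge1$ for the number of circles in $\pa_S\Om$ and call the circles in $\pa_N\Om$ \emph{walls}. The \emph{type} of $\Om$ is its homeomorphism class together with this division. A type is \emph{planar} if $\Om$ embeds in the plane. Given a metric on $\Om$, the problem
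\begin{equation}\label{problem}
\begin{cases}
\Delta u=0&\text{in }\Om,\\
\pa_n u=\sigma u&\text{on }\pa_S\Om,\\
\pa_n u=0&\text{on }\pa_N\Om
\end{cases}
\end{equation}
has spectrum $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty$. It is the \emph{pure} Steklov problem if there are no walls, and a \emph{mixed} Steklov-Neumann problem otherwise.

We have three aims:
\begin{itemize}
\item to decide which mixed problems can be isospectral to pure ones;
\item to decide which types, pure or mixed, can be isospectral to each other;
\item to identify the spectral invariant that accounts for the exceptions.
\end{itemize}

\subsection{Mixed problems versus pure problems}

Arias-Marco, Dryden, Gordon, Hassannezhad, Ray and Stanhope \cite{A19,A23} studied mixed problems by doubling across the Neumann boundary and comparing with model disks. They allow $\pa_S\Om$ to contain arcs, met orthogonally by geodesic pieces of $\pa_N\Om$, and they show that the spectrum determines the number of arcs. In that class, only Neumann conditions on whole circles can escape detection.

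Whether they do escape was left open. Colbois, Girouard, Gordon and Sher \cite[Open Question 8.21]{CGGS} ask if a mixed Steklov-Neumann problem and a pure Steklov problem can ever be isospectral. They single out the case of an orbisurface with a reflector disjoint from its boundary. Sunada's method is the source of the isospectral surfaces of Gordon, Herbrich and Webb \cite{GHW} and of the isospectral convex domains of Hu, Shi and Tang \cite{HST}. It does not reach this question, since a group almost conjugate to one containing a reflection also contains a reflection.

\begin{thmA}
Consider a type with at least one wall.
\begin{enumerate}[(i)]
\item If $b\ge2$, it carries a metric isospectral to a pure Steklov problem. The pure problem may be taken on any given surface with $b$ boundary circles.
\item If $b=1$ and the type is not planar, it carries a metric isospectral to the pure Steklov problem on a strictly convex plane domain with analytic boundary.
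\item If $b=1$ and the type is planar, none of its metrics is isospectral to a pure Steklov problem on a compact surface.
\end{enumerate}
\end{thmA}

The simplest examples are a pair of pants with one wall, isospectral to an annulus, and a M\"obius band with an insulated hole, isospectral to a convex domain. Our metrics are flat with geodesic walls. They are thus flat orbisurfaces with reflectors, and \eqref{problem} is their orbifold Steklov problem \cite{A19}.

\subsection{Isospectrality between types}

We divide the types with $b=1$ into four classes:
\[
\begin{array}{c|cc}
&\text{no wall}&\text{at least one wall}\\ \hline
\text{planar}&\mathcal D\ \text{(the disk)}&\mathcal W\\
\text{not planar}&\mathcal P&\mathcal X
\end{array}
\]

\begin{thmB}
Finitely many types carry metrics with a common spectrum if and only if they have the same $b$ and, when $b=1$, at most one of the classes $\mathcal D,\mathcal P,\mathcal W$ occurs among them. The metrics can be chosen flat with geodesic walls, and the common spectrum can be chosen simple.
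\end{thmB}

So when $b\ge2$, the spectrum places no restriction on the type other than the value of $b$. Girouard, Parnovski, Polterovich and Sher \cite[\S1.4]{GPPS} asked whether the Steklov spectrum determines orientability, and in particular whether it always separates a M\"obius band from a disk. By Theorem B, the first answer is no for every $b$, and the second is yes.

\subsection{A determinant inequality}

The exceptions come from one invariant. If $b=1$ and $\pa_S\Om$ has length $2\pi$, set
\[
\mathcal I(\Om)=\prod_{j\ge1}\frac{\sigma_{2j-1}\sigma_{2j}}{j^2}.
\]

\begin{thmC}
We have $\mathcal I=1$ in class $\mathcal D$, $\mathcal I>1$ in class $\mathcal P$, and $\mathcal I<1$ in class $\mathcal W$.
\end{thmC}

The equality is due to Edward and Wu \cite{EW}. For orientable surfaces without walls, this determinant was studied by Guillarmou and Guillop\'e \cite{GG} and by Wentworth \cite{We}, and Korikov and Kokotov \cite{KK} express it through periods on the double. We claim no novelty in that case. Our proof uses no holomorphic differentials and covers non-orientable surfaces, as Theorem A(iii) requires.

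As in \cite{A23}, we change the metric conformally in the interior at no cost, compare with model disks, and, for Theorem C, exploit the reflection of the double. For Theorem B, we look separately at each pair of eigenvalues. A double eigenvalue of a model disk splits into two, whose eigenfunctions are to leading order even and odd about an axis. This axis varies from pair to pair. The gap in a pair responds at first order to the boundary length element, but the mean responds only at second order. We prescribe the means with the moduli of a sequence of Laurent coefficients, and then the gaps with their phases, which turn the axes.

The computation is written in terms of Grunsky coefficients \cite{Gr}. Their use for layer potentials goes back to Schiffer \cite{Sc}, and Ammari and Colbrook \cite{AC} use them in the inverse problem for the Neumann-Poincar\'e spectrum.

Section \ref{sec:prelim} collects background and determines the sign of a coefficient of the Green function. Section \ref{sec:det} proves Theorem C. Section \ref{sec:family} constructs a family of surfaces and computes all of their eigenvalues. Section \ref{sec:proofs} proves Theorems A and B.

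\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

The spectrum of \eqref{problem} depends only on the conformal structure and on the length element of $\pa_S\Om$. Any such data are realized by a flat metric with geodesic walls. Indeed, the logarithm of the required conformal factor solves a Poisson equation with Dirichlet data on $\pa_S\Om\neq\emptyset$ and Neumann data on the walls.

\begin{nota}
Let the circles of $\pa_S\Om$ have lengths $2\pi/\lambda_1,\dots,2\pi/\lambda_b$. The \emph{model sequence} $(\sigma_k^0)_{k\ge0}$ lists in increasing order $b$ zeros and two copies of $\lambda_\nu j$ for each $1\le\nu\le b$ and $j\ge1$. We write $\Lambda$ for the Dirichlet-to-Neumann operator on $\pa_S\Om$, with the Neumann condition on the walls, and $D$ for $-i$ times the arclength derivative.
\end{nota}

\begin{thm}[{\cite[Theorems 1.4 and 1.7]{GPPS}, \cite[Theorem D]{A23}}]\label{asymp}
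We have $\sigma_k=\sigma_k^0+O(k^{-\infty})$. The spectrum determines $b$ and the lengths of the circles of $\pa_S\Om$.
\end{thm}

The theorem holds for all our types. The operator $\Lambda-|D|$ is smoothing, which is a local fact near $\pa_S\Om$. This gives the asymptotics by \cite[Lemma 2.1]{GPPS}, and the second statement is deduced in \cite{GPPS} from the asymptotics alone.

\subsection{A coefficient of the Green function}

Let $M$ be a compact connected surface with a conformal structure, possibly with boundary. Fix a smooth probability measure $\mu$. Let $G$ be a symmetric Green function, with $\Delta G(\cdot,y)=\mu-\delta_y$ and the Neumann condition on $\pa M$. Changing $\mu$ alters $G$ only by functions of one variable.

Take a conformal coordinate $w$ centered at an interior point $P$, with $\mu$ supported away from $P$. Then
\[
2\pi G(w,w')=-\log|w-w'|+h(w,w'),
\]
where $h$ is harmonic in each variable. Define
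\[
\kappa(P)=-2\,\pa_w\pa_{\bar w'}h(0,0).
\]
This number is real and independent of $\mu$. A change of coordinate multiplies it by a positive factor.

\begin{lemma}\label{kappa}
\begin{enumerate}[(i)]
\item If $M$ is a sphere, then $\kappa\equiv0$. On any other closed surface, $\kappa>0$ everywhere.
\item If $\pa M\ne\emptyset$, then $\kappa<0$ near $\pa M$.
\item If $\pa M\neq\emptyset$ and $M$ is not planar, then for some conformal structure $\kappa>0$ at some point.
\end{enumerate}
\end{lemma}

The proof of (i) is modeled on the classical area theorem. Petrides \cite{Pe} uses the Green function for a related rigidity property of the sphere.

\begin{proof}
(i) On the sphere, $h$ is a sum of functions of one variable. In general, put $u=4\pi\,\pa_{w'}G(\cdot,w')|_{w'=0}$. This complex function is harmonic on $M\setminus\{P\}$, and after subtracting a constant,
\[
u=1/w+\alpha w-\kappa\bar w+O(|w|^2).
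\]
Let $M_\epsilon=M\setminus\{|w|<\epsilon\}$. Green's formula gives $\int_{M_\epsilon}|\nabla u|^2=2\pi\epsilon^{-2}+O(\epsilon^2)$. The Jordan curve $u(\pa M_\epsilon)$ encloses the area $\pi\epsilon^{-2}-2\pi\kappa+O(\epsilon^2)$.

View $u$ as a map from $M$ to the Riemann sphere. It is a local homeomorphism at $P$, the only preimage of $\infty$. Hence it has degree one modulo $2$ and is onto. It maps $\{|w|<\epsilon\}$ to the outside of the curve, so $u(M_\epsilon)$ contains the inside. Writing $J$ for the Jacobian, we obtain
\[
0\le\int_{M_\epsilon}\big(|\nabla u|^2-2|J|\big)\le4\pi\kappa+O(\epsilon^2).
\]
Thus $\kappa\ge0$. If $\kappa=0$, then $u$ is harmonic and weakly conformal, hence locally holomorphic or antiholomorphic. It is then a branched covering with a single simple pole, and $M$ is a sphere.

(ii) Choose a coordinate in which $\pa M$ is the real axis. Doubling across $\pa M$ shows that $h=-\log|w-\bar w'|+{}$a smooth function. Hence $\kappa=-\frac14(\Im w)^{-2}+O(1)$.

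(iii) Realize $M$ as a closed surface $\hat M$, not a sphere, minus the disks of radius $\epsilon$ in fixed disjoint unit coordinate disks away from $P$. For a measure $q$ of total mass zero supported near $P$, let
\[
I_M(q)=\iint G\,dq\,dq=\sup_v\ \Big(\int v\,dq\Big)^2\Big/\int_M|\nabla v|^2 .
\]
Take the maximizer $v$. In each annulus $\epsilon<|\cdot|<1$, replace it by the harmonic function with the same outer values whose inner value is their mean. This multiplies the energy of the $n$th Fourier mode by $\coth^2(n\log\epsilon)$, and the new function extends to $\hat M$ by constants. So $I_M\le\coth^2(\log\epsilon)\,I_{\hat M}$.

For $q_1=\cos\theta\,d\theta$ and $q_2=\sin\theta\,d\theta$ on a small circle $|w|=\rho$, we have $I(q_1)+I(q_2)=\pi(1-\kappa\rho^2)$ on either surface. By (i), $\kappa(P)>0$ on $M$ once $\epsilon$ is small.
\end{proof}

\section{The determinant}\label{sec:det}

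Let $b=1$ and let $\theta\in\mathbf R/2\pi\mathbf Z$ be arclength on $\pa_S\Om$. All operators in this section act on functions of mean zero. Put $K=\Lambda-|D|$ and $A=|D|^{-1/2}\Lambda|D|^{-1/2}$. Then
\[
\mathcal I(\Om)=\det A.
\]
To see this, consider the positive operators $|D|+sK$ for $0\le s\le1$. The logarithms of both sides vanish at $s=0$ and have derivative $\tr\big((|D|+sK)^{-1}K\big)$. We may differentiate term by term because $K$ is smoothing, so that the derivative of the $k$th eigenvalue is $O(k^{-\infty})$ uniformly in $s$.

\begin{proof}[Proof of Theorem C]
First suppose that there are no walls. Glue a flat cylinder of height $t$ to $\pa\Om$ using $\theta$. With isothermal coordinates along the seam, the result is a conformal surface $\Om_t$ homeomorphic to $\Om$. Let $\Lambda_t$ and $A_t$ be its operators, and put $\mathcal K_t=(1-A_t)(1+A_t)^{-1}$.

Separation of variables on the cylinder gives $\mathcal K_t=e^{-t|D|}\mathcal K_0e^{-t|D|}$. So $\det A_t\to1$ as $t\to\infty$, and
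\begin{equation}\label{flow}
\frac d{dt}\log\det A_t=4\tr\big(|D|\mathcal K_t(1-\mathcal K_t^2)^{-1}\big)
=\tr\big(|D|(A_t^{-1}-A_t)\big)=\tr\big(D\Lambda_t^{-1}D-\Lambda_t\big).
\end{equation}
In the last step we conjugated the smoothing operator $|D|\Lambda_t^{-1}|D|-|D|$ by $\operatorname{sgn}D$.

Now double $\Om_t$ across its boundary. Let $G$ be a reflection-invariant Green function of the double, and let $\kappa_t$ be its coefficient in the cylinder coordinate $w=\theta+is$, where $\pa\Om_t=\{s=0\}$. The Neumann and Dirichlet Green functions of $\Om_t$ are $G(w,w')\pm G(w,\bar w')$. Off the diagonal, $D\Lambda_t^{-1}D$ therefore has kernel $2\pa_\theta\pa_{\theta'}G$, and $\Lambda_t$ has kernel $-2\pa_s\pa_{s'}G$.

The difference of these operators is smoothing. Its kernel is
\[
8\Re\pa_w\pa_{\bar w'}G=\frac4\pi\Re\pa_w\pa_{\bar w'}h,
\]
which equals $-\frac2\pi\kappa_t$ on the diagonal. Integrating \eqref{flow} gives
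\[
\log\mathcal I(\Om)=\frac2\pi\int_0^\infty\!\!\int_0^{2\pi}\kappa_t(\theta)\,d\theta\,dt .
\]
The double is a sphere exactly when $\Om$ is a disk. Lemma \ref{kappa}(i) now proves the theorem for $\mathcal D$ and $\mathcal P$.

If $\Om$ is in $\mathcal W$, fill its walls with disks to obtain a surface $\Om'$ in $\mathcal D$. Restrict the eigenfunctions of $\Om'$ to $\Om$. The min-max principle gives $\sigma_k(\Om)\le\sigma_k(\Om')$, strictly for $k=1$. Hence $\mathcal I(\Om)<1$.
\end{proof}

\section{Surfaces close to the model disks}\label{sec:family}

\subsection{The parameters}

\begin{nota}\label{nota:f}
Let $\mathcal A$ be the space of series $\sum_{j,m\ge0}c_{jm}z^{-j}\zeta^{-m}$ with $\sup\,(1+j+m)^3|c_{jm}|<\infty$. Since $\sum(1+j+m)^{-3}<\infty$, a multiple of this norm makes $\mathcal A$ a Banach algebra. For a sequence $(a_n)_{n\ge1}$ with $\sup n^3|a_n|$ small, put
\[
f(z)=z+\sum_{n\ge1}a_nz^{1-n},\qquad S(z,\zeta)=\sum_{j,m\ge1}a_{j+m}z^{-j}\zeta^{-m}.
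\]
Then $(f(z)-f(\zeta))/(z-\zeta)=1-S$, so $f$ is injective on $|z|\ge1$. Define elements of $\mathcal A$ by
\[
C=-\log(1-S)=\sum_{j,m\ge1}c_{jm}z^{-j}\zeta^{-m},\qquad
g=\log\frac{f}{z}=\sum_{j\ge1}g_jz^{-j},\qquad
\frac1f=\sum_{j\ge1}\phi_jz^{-j}.
\]
The $c_{jm}$ are the Grunsky coefficients of $f$. We have
\begin{equation}\label{coeffs}
c_{j1}=c_{1j}=a_{j+1},\qquad c_{22}=a_4+\tfrac12a_2^2,\qquad g_1=a_1,\qquad\phi_1=1.
\end{equation}

For small $\epsilon>0$, take the base sequence
\[
a_1^0=\epsilon,\qquad a_2^0=\epsilon^2e^{i\pi/4},\qquad
a_n^0=\begin{cases}\epsilon n^{-3}&n\ge4\text{ even},\\ \epsilon n^{-3}e^{i\pi/4}&n\ge3\text{ odd}.\end{cases}
\]
We vary it by $a_n=a_n^0\exp(\xi_n+i\eta_n)$, where $\eta_n=0$ unless $n\ge4$ is even. Write $v=((\xi_n)_{n\ge2},(\eta_{2j})_{j\ge2})\in\ell^\infty\times\ell^\infty$.

The parameters are real, but we also use small complex values. Conjugates and moduli then denote their holomorphic extensions; for example, $\bar a_n=\overline{a_n^0}\exp(\xi_n-i\eta_n)$ and $|a_n|^2=a_n\bar a_n$. Finally, put $\gamma_1=0$ and $\gamma_j=\frac{j+1}{j-1}$ for $j\ge2$.
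\end{nota}

\begin{lemma}\label{Psi}
If $\epsilon$ is small, then $j^3|c_{jj}|$ is bounded away from $0$ at $v=0$. Moreover,
\[
\Psi(v)=\Big(\big(j^6\gamma_j|a_{j+1}|^2\big)_{j\ge2},\ \big(j^3|c_{jj}|\big)_{j\ge1}\Big)
\]
is a holomorphic map into $\ell^\infty\times\ell^\infty$ near $0$, and $d\Psi(0)$ is invertible.
\end{lemma}

\begin{proof}
We have $C=S+\frac12S^2+O(\epsilon^3)$ in $\mathcal A$. So $c_{11}=a_2^0\neq0$ and $c_{jj}=a_{2j}^0(1+O(\epsilon))$ for $j\ge2$. This gives the lower bound, and with it the holomorphy.

The first group of components, together with $|c_{11}|=|a_2|$, depends only on $\xi$. Its derivative is an invertible diagonal operator. It remains to invert the derivative of $(j^3|c_{jj}|)_{j\ge2}$ with respect to $\eta$.

By \eqref{coeffs}, $|c_{22}|^2$ depends on no phase except $\eta_4$. Its derivative in $\eta_4$ is $2a_4^0\Im c_{22}\ne0$. We may therefore restrict to $j\ge3$ and to variations with $\dot\eta_4=0$.

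The coefficient of $z^{-j}\zeta^{-j}$ in $S^2$ is
\[
\sum_{l=2}^{2j-2}\big(\min(l,2j-l)-1\big)\,a_la_{2j-l}.
\]
The terms containing $a_2$ are $O(\epsilon^3j^{-3})$. The other terms with $l$ even are real. The terms with $l$ odd are positive multiples of $i$, and the term $l=3$ has size comparable to $\epsilon^2j^{-3}$. Hence
\[
\Re c_{jj}=O(\epsilon j^{-3}),\qquad \Im c_{jj}=\beta_j+O(\epsilon^3j^{-3}),\qquad\beta_j\asymp\epsilon^2j^{-3}.
\]
Let $\|\dot\eta\|_\infty\le1$. Then $\dot a_n=i\dot\eta_na_n^0$ is imaginary and supported on even $n\ge6$. In $\dot C=\dot S+S\dot S+O(\epsilon^3)$, the $(j,j)$ coefficient of $S\dot S$ is imaginary, apart from a term containing $a_2$. So
\[
\Re\dot c_{jj}=O(\epsilon^3j^{-3}),\qquad\Im\dot c_{jj}=\dot\eta_{2j}a_{2j}^0+O(\epsilon^2j^{-3}).
\]
The variation of $\frac12|c_{jj}|^2$ is therefore $a_{2j}^0\beta_j\dot\eta_{2j}+O(\epsilon^4j^{-6})$. Since $a_{2j}^0\beta_j\asymp\epsilon^3j^{-6}$, this operator is invertible by a Neumann series when $\epsilon$ is small.
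\end{proof}

From now on $\epsilon$ is fixed. When $b\ge2$, there are also $b-1$ small eigenvalues to control. In that case let $\lambda_\nu$ be the square root of the $\nu$th prime, and for $t=(t_1,\dots,t_b)$ put
\[
p_t(x)=\sum_\nu t_\nu\prod_{\nu'\ne\nu}(x-\lambda_{\nu'}t_{\nu'}).
\]

\begin{lemma}\label{t0}
There are arbitrarily small $t^0\in(0,\infty)^b$ with the following property. For real $t$ near $t^0$, the polynomial $p_t$ has $b-1$ simple positive zeros $x_k(t)$, and $t\mapsto(x_k(t))_k$ is a local diffeomorphism on the hyperplane $\sum t_\nu=\sum t_\nu^0$.
\end{lemma}

\begin{proof}
If the numbers $\lambda_\nu t_\nu$ are positive and distinct, then $p_t$ changes sign between consecutive ones. Up to sign, the coefficient of $x^{b-l}$ is a combination of all the squarefree monomials of degree $l$ in $t$, with positive weights. Its lexicographic leading monomial is $t_1\cdots t_l$. The $b$ coefficients are thus algebraically independent, and their Jacobian is nonzero for generic $t$. The leading coefficient is $\sum t_\nu$, and the others determine the zeros. By homogeneity, a generic $t^0$ can be scaled down.
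\end{proof}

\subsection{The surfaces}

\begin{nota}\label{nota:surf}
Given a type, cap its Steklov circles with disks. Call the result $M$, so that $\pa M$ consists of the walls. Give $M$ a conformal structure. Choose interior points $P_1,\dots,P_b$ and disjoint conformal charts $\{|w_\nu|<2\}$ centered at them, with $\mu$ supported elsewhere. For $w$ in chart $\nu$ and $w'$ in chart $\nu'$,
\begin{equation}\label{green}
2\pi G=-\mathbf 1_{\nu=\nu'}\log|w-w'|+\sum_{\alpha,\beta\in\mathbf Z}h^{\alpha\beta}_{\nu\nu'}\,e_\alpha(w)e_\beta(w').
\end{equation}
Here $e_\alpha(w)=w^\alpha$ and $e_{-\alpha}(w)=\bar w^\alpha$ for $\alpha\ge0$, and the array $(h^{\alpha\beta}_{\nu\nu'})$ is bounded.

Let $r$ and $\delta_\nu$ be small and positive. Let $f_\nu$ be as in Notation \ref{nota:f}, with parameters $\xi_{\nu1}$ and $v_\nu$. Remove from $M$ the \emph{caps}
\[
\{w_\nu=\delta_\nu/f_\nu(z):\ 1/r<|z|\le\infty\}.
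\]
The remaining surface $\Om$ has the given type. Its Steklov circles $\Gamma_\nu$ are parametrized by $z=e^{i\theta}/r$, and we give $\Gamma_\nu$ the length element $d\theta/\lambda_\nu$. Put $T_\nu=-\log(r\delta_\nu)$. There are two cases.

\emph{Case I: $b=1$.} Take $\lambda_1=1$, $\xi_{11}=0$ and $\delta_1=cr$, with a constant $0<c\le1$. The parameter is $u=v_1$, with base value $u^0=0$. Put $\omega_1=c^2\kappa(P_1)$ and $\psi_j=\phi_j$.

\emph{Case II: $b\ge2$.} Define $\delta_\nu$ by $T_\nu=1/(r^2t_\nu)$, with $t$ in the hyperplane of Lemma \ref{t0}. The parameter is $u=(t,(\xi_{\nu1},v_\nu)_\nu)$, with base value $u^0=(t^0,0)$. Put
\[
N=\diag(t_\nu)-\frac{t\,t^T}{\sum t_\nu},\qquad\omega_\nu=\tfrac12N_{\nu\nu},\qquad\psi_j=g_j.
\]
\end{nota}

\subsection{The eigenvalues}

\begin{prop}\label{spectrum}
There is a complex ball $\mathcal U$ about $u^0$ with the following property. Suppose that $|h^{\alpha\beta}_{\nu\nu'}|\le B$ and that $r$ is small, depending on $B$. For real $u\in\mathcal U$, the spectrum of $\Om$ is simple. It consists of $0$, of $b-1$ numbers $r^2Z_k$, and of the numbers
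\begin{equation}\label{pairs}
\lambda_\nu j\,\frac{1-\tau^\pm_{\nu j}}{1+\tau^\pm_{\nu j}},\qquad
\tau^\pm_{\nu j}=jr^{2j}\big(-r^2j^{-6}X_{\nu j}\pm j^{-3}Y_{\nu j}\big),\qquad 1\le\nu\le b,\ j\ge1.
\end{equation}
The functions $X_{\nu j},Y_{\nu j},Z_k$ are holomorphic on $\mathcal U$. With the coefficients of $f_\nu$ on the right, they satisfy
\begin{equation}\label{limits}
X_{\nu j}=j^6\big(\gamma_j|a_{j+1}|^2+\omega_\nu|\psi_j|^2\big)+O(r),\quad
Y_{\nu j}=j^3|c_{jj}|+O(r),\quad Z_k=x_k(t)+O(r),
\end{equation}
uniformly in $j$, $u$ and $c$. They are also Lipschitz functions of the array $(h^{\alpha\beta}_{\nu\nu'})$ in the supremum norm, uniformly in $j$ and $u$.
\end{prop}

\begin{proof}
All estimates below hold for complex $u$ near $u^0$ and for complex symmetric arrays bounded by $2B$. The quantities involved are holomorphic in both. The last assertion will therefore follow from Cauchy's estimate.

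\underline{Step 1: the kernel.} Let $z=e^{i\theta}/r$ and $\zeta=e^{i\varphi}/r$. For $w=\delta_\nu/f_\nu(z)$ and $w'=\delta_\nu/f_\nu(\zeta)$,
\[
-\log|w-w'|=-\log|e^{i\theta}-e^{i\varphi}|+\Re\big(C(z,\zeta)+g(z)+g(\zeta)\big)+T_\nu.
\]
Define a matrix $R$ by
\[
2\pi G(\Gamma_\nu(\theta),\Gamma_{\nu'}(\varphi))+\mathbf 1_{\nu=\nu'}\log|e^{i\theta}-e^{i\varphi}|
=\frac12\sum_{m,n\in\mathbf Z}r^{|m|+|n|}R_{\nu m,\nu'n}\,e^{im\theta-in\varphi}.
\]
For real data, $R$ is Hermitian. The logarithm in \eqref{green} contributes only to the blocks $\nu=\nu'$. For $j,m\ge1$ its contributions are
\[
R_{-j,m}=c_{jm},\quad R_{j,-m}=\bar c_{jm},\quad R_{-j,0}=R_{0,j}=g_j,\quad R_{j,0}=R_{0,-j}=\bar g_j,\quad R_{00}=2T_\nu.
\]
Let $R^C$ denote the matrix formed by the entries $c_{jm}$ and $\bar c_{jm}$.

Since $1/f_\nu$ is bounded in $\mathcal A$, the $(\alpha,\beta)$ term of \eqref{green} contributes at most
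\begin{equation}\label{hterm}
KB\,(K\delta_\nu)^{|\alpha|}(K\delta_{\nu'})^{|\beta|}(1+|m|)^{-3}(1+|n|)^{-3}
\end{equation}
to $R_{\nu m,\nu'n}$, for a constant $K$. Terms with $\alpha=0$ contribute only to $m=0$, and terms with $\beta=0$ only to $n=0$.

\underline{Step 2: a linear system.} Let $q_\nu=\sum q_{\nu m}e^{im\theta}$ be smooth, with $\sum_\nu q_{\nu0}=0$, and let $V_0$ be a constant. The function
\[
V=V_0+\sum_\nu\int_0^{2\pi}G(\cdot,\Gamma_\nu(\varphi))\,q_\nu(\varphi)\,d\varphi
\]
is harmonic off the curves $\Gamma_\nu$ and satisfies the Neumann condition on the walls. Along $\Gamma_\nu$, its outward fluxes from $\Om$ and from the cap add up to $q_\nu\,d\theta$.

Let $V_{\nu m}$ be the Fourier coefficients of $V$ on $\Gamma_\nu$. The cap is a round disk in the coordinate $1/z$, so its flux has coefficients $|m|V_{\nu m}$. Thus $V$ solves \eqref{problem} exactly when $q_{\nu m}=(|m|+\sigma/\lambda_\nu)V_{\nu m}$ for all $\nu$ and $m$.

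Put $y_{\nu m}=r^{|m|}q_{\nu m}$. By Step 1,
\[
2V_{\nu m}=q_{\nu m}/|m|+r^{|m|}(Ry)_{\nu m}\quad(m\ne0),\qquad 2V_{\nu0}=2V_0+(Ry)_{\nu0}.
\]
With $\tau_{\nu m}(\sigma)=(\lambda_\nu|m|-\sigma)/(\lambda_\nu|m|+\sigma)$, the eigenvalue problem becomes
\begin{gather}
(Ry)_{\nu m}=\frac{\tau_{\nu m}(\sigma)}{|m|r^{2|m|}}\,y_{\nu m}\qquad(m\ne0),\label{nonzero}\\
\sum_\nu y_{\nu0}=0,\qquad (Ry)_{\nu0}-\frac{2\lambda_\nu}\sigma y_{\nu0}\ \text{ is independent of }\nu.\label{zero}
\end{gather}
For real data and $\sigma>0$, every nonzero solution $y\in\ell^1$ gives an eigenfunction. Indeed, $Ry$ is bounded, so \eqref{nonzero} forces $q_{\nu m}=O(|m|r^{|m|})$.

\underline{Step 3: eliminating the modes $m=0$.} Let $|\sigma|\ge\frac12$. We claim that \eqref{zero} determines the $y_{\nu0}$, and that \eqref{nonzero} then holds with $R$ replaced by a matrix on the nonzero modes of the form
\begin{equation}\label{reduced}
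\tilde R(\sigma)=R^C-r^2L+O\big(r^3|m|^{-3}|n|^{-3}\big).
\end{equation}
Here $L$ is independent of $\sigma$, its entries are $O(|m|^{-3}|n|^{-3})$, and its diagonal entries at $(\nu,\pm j)$ are $\omega_\nu|\psi_j|^2$.

In Case I, \eqref{zero} just says that $y_{10}=0$. The terms of \eqref{green} with $|\alpha|=|\beta|=1$ give $-r^2L$, and \eqref{hterm} bounds the rest. The diagonal of $L$ comes from the term $-\frac\kappa2(w\bar w'+\bar ww')$, and equals $c^2\kappa|\phi_j|^2$.

In Case II, $\delta_\nu$ is smaller than any power of $r$. Let $\Pi$ be the orthogonal projection onto the vectors in $\mathbf C^b$ with sum zero. On that subspace, \eqref{zero} requires us to invert
\[
2r^{-2}\,\Pi\big(\diag(1/t_\nu)+O(r^2)\big)\Pi.
\]
The inverse is $\frac12r^2(N+O(r^2))$. Substitution gives \eqref{reduced} with $L_{\nu m,\nu'n}=\frac12R_{\nu m,\nu0}N_{\nu\nu'}R_{\nu'0,\nu'n}$, where we keep only the entries $g_j$ and $\bar g_j$ of $R$. This proves the claim.

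\underline{Step 4: the pairs.} Fix $\nu$ and $j\ge1$. Let $\sigma=\lambda_\nu j(1-\tau)/(1+\tau)$ with $|\tau|\le r/j^2$, so that $\tau_{\nu j}(\sigma)=\tau$ and $\sigma=\lambda_\nu j+O(r/j)$. Let $\circ$ denote the two modes $(\nu,\pm j)$, and let $*$ denote all the other nonzero modes.

For $(\nu',m)$ in $*$, the number $\lambda_\nu^2j^2-\lambda_{\nu'}^2m^2$ is a nonzero integer. Hence
\begin{equation}\label{separation}
\big|\lambda_\nu j-\lambda_{\nu'}|m|\big|\ge\big(\lambda_\nu j+\lambda_{\nu'}|m|\big)^{-1}.
\end{equation}
It follows that $1/\tau_{\nu'm}(\sigma)=O(m^2)$ uniformly in $j$. To see this, use \eqref{separation} when $\lambda_{\nu'}|m|$ is within a factor $2$ of $\lambda_\nu j$; otherwise $\tau_{\nu'm}$ is bounded away from $0$.

Let $\Delta$ be the diagonal matrix on $*$ with entries $|m|r^{2|m|}/\tau_{\nu'm}(\sigma)$. As a map $\ell^\infty\to\ell^1$ it has norm $O(r^2)$, and its part with $|m|\ge2$ has norm $O(r^4)$. The entries of $\tilde R$ are bounded. So a Neumann series eliminates $y_*\in\ell^1$ and leaves the $2\times2$ system
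\[
Q(\tau)y_\circ=\frac{\tau}{jr^{2j}}\,y_\circ,\qquad
Q=\tilde R_{\circ\circ}+\tilde R_{\circ*}\Delta(1-\tilde R_{**}\Delta)^{-1}\tilde R_{*\circ}.
\]
The entries of $\tilde R_{\circ*}$ and $\tilde R_{*\circ}$ are $O(j^{-3})$. Up to $O(r^4j^{-6})$, the second term of $Q$ therefore involves only $R^C$ and the modes $(\nu,\pm1)$. These modes belong to $*$ only when $j\ge2$, and then $1/\tau_{\nu1}(\sigma)=-\gamma_j+O(r)$. Using $c_{j1}=a_{j+1}$, we get
\begin{equation}\label{Q}
Q(\tau)=\begin{pmatrix}-r^2d&s\\ s'&-r^2d\end{pmatrix}+O(r^3j^{-6}),\qquad d=\gamma_j|a_{j+1}|^2+\omega_\nu|\psi_j|^2.
\end{equation}
Here $s=c_{jj}+O(r^2j^{-6})$ and $s'=\bar c_{jj}+O(r^2j^{-6})$ do not depend on $\tau$.

By Lemma \ref{Psi}, $j^6ss'$ stays in a compact subset of the right half-plane if $\mathcal U$ is small. So $Q$ has two holomorphic eigenvalues
\[
\mathfrak q_\pm(\tau)=-r^2d\pm\sqrt{ss'}+O(r^3j^{-6}).
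\]
They are $O(j^{-3})$. By Rouch\'e's theorem, each equation $\tau=jr^{2j}\mathfrak q_\pm(\tau)$ has exactly one root $\tau^\pm_{\nu j}$ in $|\tau|<r/j^2$, and it depends holomorphically on the data. For real data and real $\tau$, the matrix $Q$ is Hermitian, so the roots are real. By Step 2 they give eigenvalues.

Define $X_{\nu j}$ and $Y_{\nu j}$ by \eqref{pairs}. The term $\sqrt{ss'}$ cancels in $\tau^+_{\nu j}+\tau^-_{\nu j}$, and the first two estimates in \eqref{limits} follow.

\underline{Step 5: the small eigenvalues.} In Case II, let $\sigma=r^2x$ with $x$ near one of the $x_k(t^0)$. Now $\tau_{\nu m}=1+O(r^2)$ for all $m\neq0$, so we eliminate all the nonzero modes as in Step 4. Condition \eqref{zero} then says that
\[
\Pi\big(\diag(1/t_\nu-\lambda_\nu/x)+O(r^2)\big)\Pi
\]
is singular on the vectors of sum zero. On that subspace, $\Pi\diag(\epsilon_\nu)\Pi$ has determinant $\frac1b\sum_\nu\prod_{\nu'\ne\nu}\epsilon_{\nu'}$. Up to a nonvanishing factor, our determinant is therefore $p_t(x)+O(r^2)$. Rouch\'e's theorem gives holomorphic roots $Z_k=x_k(t)+O(r^2)$, which are real for real data.

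\underline{Step 6: there are no other eigenvalues.} The eigenvalues found so far are distinct, by \eqref{separation} and because $Y_{\nu j}\ne0$. List them increasingly as $\sigma'_k$, starting with $\sigma_0'=0$. Then $\sigma'_k-\sigma_k^0\to0$.

If the list missed an eigenvalue, counted with multiplicity, we would have $\sigma_{k+1}\le\sigma'_k$ for all large $k$. Theorem \ref{asymp} would then give $\sigma^0_{k+1}-\sigma^0_k\to0$. This is impossible, since $\sigma_k^0$ grows linearly.
\end{proof}

\begin{remark}
To leading order, the eigenvectors of \eqref{Q} correspond to $\cos j(\theta-\theta_j)$ and $\sin j(\theta-\theta_j)$, where $2j\theta_j=\arg c_{jj}$. These are the Neumann and Dirichlet eigenfunctions of a half disk with axis $\theta_j$. The factor $e^{i\pi/4}$ in the base sequence keeps these axes from lining up. If all the $a_n^0$ were real, the surface would have an actual axis, and the derivative with respect to $\eta$ in Lemma \ref{Psi} would vanish.
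\end{remark}

\section{Isospectral metrics}\label{sec:proofs}

By \eqref{pairs}, two of our surfaces with the same $b$, the same $r$, and the same data $(X,Y,Z)$ are isospectral. We match these data with a form of the inverse function theorem.

\begin{lemma}\label{ift}
Let $F_0$ be a bounded holomorphic map from a ball $\mathcal U$ about $u^0$ in $\ell^\infty$ to $\ell^\infty$. Suppose that it is real at real points and that $dF_0(u^0)$ is invertible. There is $\rho>0$ such that every holomorphic $F$ that is real at real points and satisfies $\sup_{\mathcal U}\|F-F_0\|\le\rho$ takes the value $F_0(u^0)$ at a real point $u(F)$. This point depends continuously on $F$.
\end{lemma}

\begin{proof}
Cauchy's estimate bounds $dF-dF_0$ by a multiple of $\rho$ near $u^0$. For small $\rho$, the map $u\mapsto u-dF_0(u^0)^{-1}(F(u)-F_0(u^0))$ is therefore a contraction of a fixed small real ball.
\end{proof}

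\begin{proof}[Proof of Theorem B]
The conditions are necessary by Theorem \ref{asymp} and Theorem C. For sufficiency, we choose conformal structures and boundary length elements. Section \ref{sec:prelim} then provides flat metrics with geodesic walls, and Proposition \ref{spectrum} shows that the spectrum is simple.

\underline{Case $b\ge2$.} For each of the types, choose any $M$, points and charts as in Notation \ref{nota:surf}. Let $F=(X,Y,Z)$, and let $F_0$ be given by the main terms in \eqref{limits}. The map $F_0$ does not depend on the type. Its components are
\[
\big(x_k(t)\big)_k,\qquad \omega_\nu(t)\,\epsilon^2e^{2\xi_{\nu1}},\qquad
\Psi(v_\nu)+\omega_\nu(t)\big((j^6|g_j|^2)_{j\ge2},\,0\big).
\]
Its derivative is block triangular in the variables $t$, $\xi_{\nu1}$, $v_\nu$. The first diagonal block is invertible by Lemma \ref{t0}. The second is invertible because $\omega_\nu>0$. The third is invertible by Lemma \ref{Psi}, provided that $t^0$, and with it $\omega_\nu$, was chosen small.

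Since there are finitely many types, one bound $B$ serves for all. For one small $r$, Lemma \ref{ift} solves $F(u)=F_0(u^0)$ on each type. The resulting surfaces are isospectral.

\underline{Case $b=1$.} We drop the index $\nu$. Here $X_1=c^2\kappa+O(r)$ cannot be adjusted through $u$, so we adjust it by moving the chart.

By Lemma \ref{kappa}, we can choose $M$ so that $\kappa$ takes a positive value for types in $\mathcal P$, a negative value for types in $\mathcal W$, and values of both signs for types in $\mathcal X$. Shrinking a chart by a factor $s<1$ multiplies $\kappa$ by $s^2$. We can also slide a chart along an arc in the interior of $M$. So there is $\kappa_0>0$ such that each of our types in $\mathcal P$, $\mathcal W$, $\mathcal X$ has a compact path of charts along which $\kappa$ covers
\[
[\kappa_0,3\kappa_0],\qquad[-3\kappa_0,-\kappa_0],\qquad[-3\kappa_0,3\kappa_0],
\]
respectively. For the disk we use a single chart on the sphere, where $\kappa=0$.

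In Case I only the coefficients $h^{\alpha\beta}$ with $\alpha,\beta\ne0$ enter. They do not depend on $\mu$. They vary continuously in $\ell^\infty$ along the paths, and so they have a common bound $B$.

Let $F=((X_j)_{j\ge2},(Y_j)_{j\ge1})$. By \eqref{limits}, $F=\Psi+O(c^2)+O(r)$. Fix $c$ small, and then take $r$ small. Lemmas \ref{Psi} and \ref{ift} solve $F(u)=\Psi(0)$ for every chart on every path, and the solution varies continuously along each path. All the resulting surfaces have the same data, except for $X_1$.

Now $X_1=c^2\kappa+O(r)$ is continuous along each path. For small $r$, the intermediate value theorem gives the following.
\begin{itemize}
\item The types in $\mathcal P$ and in $\mathcal X$ all attain $X_1=2c^2\kappa_0$.
\item The types in $\mathcal W$ and in $\mathcal X$ all attain $X_1=-2c^2\kappa_0$.
\item The types in $\mathcal X$ all attain the value of $X_1$ taken by the disk, which is $O(r)$.
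\end{itemize}
Since at most one of $\mathcal D,\mathcal P,\mathcal W$ occurs, one of these three choices makes all our types isospectral.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (i) and (iii) are contained in Theorem B. So is part (ii), except for the shape of the disk. The disk in the proof above is conformally the interior of the analytic curve $rf(e^{i\theta}/r)$, with length element $d\theta$. As $r\to0$, this parametrized curve tends to the unit circle in $C^\infty$, uniformly in the parameters.

The flat metric of the disk is thus $|e^{H}d\zeta|^2$, where $H$ is holomorphic across the boundary and tends to $0$ in $C^\infty$. For small $r$, a primitive of $e^H$ is injective and maps the disk isometrically onto a strictly convex domain with analytic boundary. This last step is the realization argument of \cite{HST}.
\end{proof}

\begin{remark}
Our results concern surfaces. We do not treat the question of \cite{CGGS} in higher dimensions, nor Steklov arcs that meet the Neumann boundary at other than right angles.
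\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} H. Ammari and M. J. Colbrook, \emph{On the planar Neumann--Poincar\'e inverse spectral problem}, arXiv:2610.29661.

\bibitem{A19} T. Arias-Marco, E. B. Dryden, C. S. Gordon, A. Hassannezhad, A. Ray and E. Stanhope, \emph{Spectral geometry of the Steklov problem on orbifolds}, Int. Math. Res. Not. (2019); arXiv:1609.05142.

\bibitem{A23} T. Arias-Marco, E. B. Dryden, C. S. Gordon, A. Hassannezhad, A. Ray and E. Stanhope, \emph{Applications of possibly hidden symmetry to Steklov and mixed Steklov problems on surfaces}, arXiv:2301.09010.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024); arXiv:2212.12528.

\bibitem{EW} J. Edward and S. Wu, \emph{Determinant of the Neumann operator on smooth Jordan curves}, Proc. Amer. Math. Soc. 111 (1991).

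\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. A. Sher, \emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1311.5533.

\bibitem{GHW} C. Gordon, P. Herbrich and D. Webb, \emph{Steklov and Robin isospectral manifolds}, J. Spectr. Theory 11 (2021).

\bibitem{Gr} H. Grunsky, \emph{Koeffizientenbedingungen f\"ur schlicht abbildende meromorphe Funktionen}, Math. Z. 45 (1939).

\bibitem{GG} C. Guillarmou and L. Guillop\'e, \emph{The determinant of the Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not. (2007); arXiv:math/0701727.

\bibitem{HST} T. Hu, J. Shi and Q. Tang, \emph{Strictly convex Steklov-isospectral plane domains}, arXiv:2608.10557.

\bibitem{KK} D. Korikov and A. Kokotov, \emph{The determinant of the Dirichlet-to-Neumann map for a surface with boundary and periods of holomorphic differentials on its double}, arXiv:2608.09737.

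\bibitem{Pe} R. Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014).

\bibitem{Sc} M. Schiffer, \emph{The Fredholm eigen values of plane domains}, Pacific J. Math. 7 (1957).

\bibitem{We} R. A. Wentworth, \emph{A Meyer-Vietoris formula for the determinant of the Dirichlet-to-Neumann operator on Riemann surfaces}, arXiv:2209.11863.

\end{thebibliography}

\end{document}
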